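# Quintom Wormholes: Radial Stability and the Phantom Divide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintom matter consists of a phantom scalar field together with one or more ordinary ones. This paper relates the radial stability of a static quintom wormhole to the crossing of the phantom divide. Two models are treated. In the first there is no crossing and the field gradient never vanishes. For every potential the wormhole then has a growing mode whose proper e-folding time at the throat is less than the throat radius. In the second the divide is crossed in an arbitrarily thin layer. We prove that a smooth potential then exists for which an asymptotically flat wormhole has no growing radial mode.

## 1 Introduction

A static traversable wormhole is a horizonless passage between two regions of spacetime. At its throat the energy density and the radial pressure must satisfy $\rho+p_r<0$ [1]. The simplest source with this property is a phantom scalar field [2]. Cosmology suggests a larger theory, the *quintom* model [3], in which an ordinary field $\phi$ accompanies the phantom $\psi$. The two fields allow $\rho+p$ to change sign, which is called crossing the *phantom divide*.

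Kuhfittig, Rahaman and Ghosh [4] constructed quintom wormholes by representing the two fields as fluids with linear equations of state. They did not solve the scalar field equations or consider stability. Here we use the field theory itself, with signature $(-+++)$ and $8\pi G=1$:

$$\mathcal L=-\tfrac12\langle\partial_\mu\Phi,\partial^\mu\Phi\rangle-V(\Phi),\qquad \Phi\in\mathbb R^n.$$

The constant inner product $\langle\cdot,\cdot\rangle$ has one negative direction, and $V$ is smooth. For two fields, $\langle d\Phi,d\Phi\rangle=d\phi^2-d\psi^2$.

Most stability results for scalar wormholes are negative. They cover the massless phantom field [5], several free massless fields [6], and particular families with a potential [7, 8, 9]. Ref. [8] poses the construction of a linearly stable wormhole as an open problem. Stable examples have been reported for an exotic fluid with an electromagnetic field [10] and for scalars frozen by constraints [11].

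The closest result is that of Bronnikov and Ibadov [12] on a "trapped ghost," a single field whose kinetic coefficient changes sign. They find numerically that certain wormholes have no growing radial mode. Their perturbation equation is singular where the coefficient vanishes. Growing modes exist in the regions between these singular surfaces but cannot be matched, and the evolution of general data across the surfaces is left open. A quintom field crosses the divide with no such degeneracy.

This paper proves two theorems. Section 3 shows that a quintom wormhole with nonvanishing field gradient is unstable if it does not cross the divide, whatever the potential and the number of ordinary fields. Sections 4 and 5 construct one that does cross and has no growing radial mode. Both proofs are analytic, and only spherical perturbations are considered.

## 2 Quintom wormholes and their perturbations

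### 2.1 Static solutions

Take the line element

$$ds^2=A(x)(-dt^2+dx^2)+r(x)^2d\Omega^2,\qquad A=e^{2\gamma},\quad r=e^\beta,\quad x\in\mathbb R .$$

A prime denotes $d/dx$, and indices on derivatives of $V$ are raised with $\langle\cdot,\cdot\rangle$. With $k=\frac12\langle\Phi',\Phi'\rangle$, the field equations are

$$(r^2\beta')'=A(1-r^2V),\qquad (r^2\gamma')'=-Ar^2V,\tag{1}$$

$$\beta''+\beta'^2-2\beta'\gamma'=-k,\qquad \Phi''+2\beta'\Phi'=A\nabla V.\tag{2}$$

We have $\rho+p_r=2k/A$. So the divide is crossed where $\Phi'$ becomes spacelike in field space.

By a *wormhole* we mean a smooth solution with the following properties.

- There is a throat at $x=0$, with $r(0)=r_0$ and $r'(0)=0<r''(0)$.
- As $x\to\pm\infty$, $A\to A_\pm>0$, $r'$ has nonzero limits, $\Phi\to\Phi_\pm$, and $r'',\Phi',\Phi''=O(1/|x|)$.
- The vacua are not tachyonic: $\operatorname{Hess}V(\Phi_\pm)$ has no negative eigenvalue.

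Put $D=\gamma'-\beta'$ and $P=D^2+A/r^2$. Equations (1) give

$$(r^2D)'=-A,\qquad P'=-4\beta'D^2.\tag{3}$$

Thus $D$ has at most one zero. If $\beta'$ has the sign of $x$, then $P$ has a strict global maximum at the throat,

$$P_0=\gamma'(0)^2+A(0)/r_0^2 .$$

### 2.2 The master equation

Consider perturbations proportional to $e^{st}$, $s\ne0$, with diagonal metric. Write $\delta g_{tt}=-2A\,\delta\gamma$, $\delta g_{xx}=2A\,\delta\alpha$ and $\delta r=r\,\delta\beta$. The $tx$ equation and the scalar equation are

$$\delta\beta'-D\,\delta\beta-\beta'\delta\alpha=-\tfrac12\langle\Phi',\delta\Phi\rangle,\tag{4}$$

$$r^{-2}(r^2\delta\Phi')'-s^2\delta\Phi+\Phi'(\delta\gamma-\delta\alpha+2\delta\beta)'=A(2\delta\alpha\nabla V+\operatorname{Hess}V\,\delta\Phi).\tag{5}$$

Where $\beta'\neq0$ we may choose the gauge $\delta\beta=0$. The $\theta\theta$ Ricci equation is then

$$r^2\beta'(\delta\gamma-\delta\alpha)'=2A(1-r^2V)\delta\alpha-Ar^2\langle\nabla V,\delta\Phi\rangle ,$$

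and the Bianchi identities imply the remaining equations. We eliminate the metric, as in the general method of Ref. [13], and use (1) and (2). The gauge invariant $\Psi=r(\delta\Phi-\Phi'\delta\beta/\beta')$ obeys

$$\Psi''=(U+s^2)\Psi,\qquad U=\frac{r''}{r}+A\operatorname{Hess}V+\frac1{r^2}\Big(\frac{r^2\,\Phi'\otimes\Phi'}{\beta'}\Big)'.\tag{6}$$

Here $(v\otimes m)z=v\langle m,z\rangle$. The matrix $U$ is symmetric for $\langle\cdot,\cdot\rangle$, and it tends to $U_\pm=A_\pm\operatorname{Hess}V(\Phi_\pm)$ at the two ends.

Both proofs rest on the identity

$$\Psi_0''=(U+P)\Psi_0,\qquad \Psi_0=e^\gamma\Phi'/\beta'.\tag{7}$$

To verify it, differentiate the scalar equation in (2):

$$A\operatorname{Hess}V\,\Phi'=\Phi'''-2D\Phi''+(2\beta''-4\beta'\gamma')\Phi'.$$

The logarithmic derivative of $e^\gamma/\beta'$ is $k/\beta'-D$. Hence the terms in $\Phi'''$ and $\Phi''$ cancel from $U\Psi_0-\Psi_0''$. By (2), what remains is $(D'+2\beta'D-D^2)\Psi_0$, and this is $-P\Psi_0$ by (3).

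### 2.3 The throat

The matrix $U$ has a double pole at $x=0$. For one field this singularity is known to be only apparent [5, 8, 9, 12]. We need the corresponding statement for several fields.

Where $\Phi'$ is timelike, as it is near the throat, put

$$w=-\langle\Psi_0,\Psi_0\rangle=2A-2(A/\beta')'>0 .$$

Split $\Psi=y\Psi_0+\chi$ with $\chi\perp\Phi'$, as is done for cosmological perturbations [14]. Expand $\chi$ in a Fermi-transported orthonormal frame. By (7), the two projections of (6) are

$$(wy'+2\nu\cdot\chi)'=(s^2-P)wy,\qquad -\chi''+(T+s^2)\chi=2y'\nu.\tag{8}$$

Here $\nu=\Omega/\beta'$, where $\Omega$ is the transverse part of $e^\gamma\Phi''$. The symmetric matrix $T$ is smooth at the throat, because every singular term of $U$ contains a factor $\Phi'$.

Set $\mu=s^2-P_0$, $a=y'/\beta'$ and $j=wy'+2\nu\cdot\chi+2\mu Ay/\beta'$. Then (8) becomes

$$\begin{aligned}y'&=\beta'a,& j'&=(P_0-P)wy+2\mu A(y+a),\\ \chi''&=(T+s^2)\chi-2a\Omega,\quad& w\beta'^2a&=\beta'j-2\Omega\cdot\chi-2\mu Ay.\end{aligned}\tag{9}$$

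Both $w\beta'^2>0$ and $(P_0-P)w$ are smooth. So (9) is a nonsingular system for $(y,j,\chi,\chi')$. We call its solutions *regular*. They are exactly the solutions of (8) with $y,\chi$ smooth and $y'(0)=0$.

Regular solutions correspond to smooth perturbations of the spacetime. Indeed, the gauge $\langle\Phi',\delta\Phi\rangle=0$ is always available near the throat, and in it (4) gives

$$\delta\Phi=\chi/r,\qquad \delta\beta=-e^{\gamma-\beta}y,\qquad \delta\alpha=-e^{\gamma-\beta}a .$$

A smooth perturbation therefore gives a regular solution. Conversely, for a regular solution these three quantities are smooth, and the component of (5) along $\Phi'$ shows that $\delta\gamma'$ is smooth. The additive constant in $\delta\gamma$ on each side is a redefinition of time, so $\delta\gamma$ can be taken smooth too. The linearized equations then hold at $x=0$ by continuity. The perturbation is pure gauge exactly when $\Psi=0$.

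## 3 Model 1: No crossing of the phantom divide

**Theorem 1.** *Suppose that a quintom wormhole has $\Phi'\ne0$ and $\rho+p_r\le0$ everywhere. Then it has a smooth mode $e^{\kappa t}$ with $\kappa>0$, whose invariant $\Psi\neq0$ is square integrable at both ends, and*

$$\kappa^2>P_0\ge A(0)/r_0^2 .$$

Measured in proper time at the throat, the growth rate thus exceeds $1/r_0$. For comparison, the value for the Ellis wormhole is about $1.18/r_0$ [9].

The difficulty is that the phantom and the ordinary perturbations both have infinitely many degrees of freedom, with energies of opposite sign. We maximize over the first kind and minimize over the second.

By (2), $(r'/A)'=-kr/A\ge0$. So $\beta'$ has the sign of $x$, and $P<P_0$ for $x\ne0$. Fix $d>0$ such that $\Phi'$ is timelike on $[-2d,2d]$.

### 3.1 A finite interval

We first solve the problem on $[-L,L]$, $L>3d$, with $\Psi(\pm L)=0$.

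If $\Phi'$ is null somewhere, we modify the problem slightly. In the definition of $\Psi_0$, replace $\Phi'$ by $\Phi'+\delta\,\vartheta(x)e_0$. Here $e_0$ is a timelike vector in the half-cone containing $\Phi'$, and the smooth function $\vartheta$ vanishes for $|x|\le 2d$ and is positive elsewhere. The new $\Psi_0$ is timelike. Let $v=\Psi_0''-(U+P)\Psi_0$ and $m=e_0/\langle e_0,\Psi_0\rangle$, and add to $U$ the symmetric matrix

$$v\otimes m+m\otimes v-\langle v,\Psi_0\rangle\, m\otimes m .$$

This restores (7), and hence (8), and changes nothing for $|x|\le2d$. Choose $\delta>0$ so that the addition has norm at most $1/L$ on $[-L,L]$.

Let $\mathcal Y$ consist of the absolutely continuous $y$ with $y(\pm L)=0$ and $\int wy'^2<\infty$. Define

$$E(y)=\int w\,[\,y'^2+(P_0-P)y^2\,]\,dx,$$

$$N(y)=\int_{|x|>d}wy^2dx+\int_{-d}^d\Big(2Ay^2+\frac{4Ayy'}{\beta'}\Big)dx-\Big[\frac{2Ay^2}{\beta'}\Big]_{-d}^d .\tag{10}$$

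The form $E$ is a Hilbert norm squared on $\mathcal Y$. The bounded form $N$ is the finite part of $\int wy^2$. If $y(0)=0$, it equals that integral and is nonnegative.

The last two terms in (10) are controlled by the part of $E$ coming from $[-d,d]$. Hence

$$N\ge-E/\mu_*\tag{11}$$

with $\mu_*>0$ independent of $L$.

On $\mathcal Y\times H_0^1$ consider

$$\mathcal F(y,\chi)=\int\big[\,|\chi'|^2+\chi\cdot(T+s^2)\chi-4y'\nu\cdot\chi\,\big]dx-E(y)-\mu N(y).$$

Its critical points satisfy (8) for $x\ne0$, with $j'$ square integrable on both sides of the throat. Variations of $y$ that are constant near $0$ show that $j$ has no jump. Critical points are therefore regular solutions.

For $\mu\ge0$, $\mathcal F$ is strictly concave in $y$ when $y(0)$ is fixed. Put

$$R_\mu(y_0,\chi)=\max_{y(0)=y_0}\mathcal F(y,\chi).$$

This is $\int|\chi'|^2$ plus a bounded form on $\mathbb R\oplus L^2$ that is norm continuous in $\mu$. So $R_\mu$ has a lowest eigenvalue, which is continuous in $\mu$.

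For $0\le\mu<\mu_*$, (11) gives $R_\mu(1,0)<0$, and the lowest eigenvalue is negative.

For large $\mu$, take a bump $h_\ell(x)=h(x/\ell)$ that equals $1$ near $0$ and is nonincreasing in $|x|$. For small $\ell$ we have $E(h_\ell)\le C\ell^{-3}$ and $N(h_\ell)\le-c/\ell$. Choose $\ell^2=2C/(c\mu)$. Then

$$R_\mu\ge\mathcal F(y_0h_\ell,\chi)\ge\|\chi'\|^2+(\mu-C_1)\|\chi\|^2-C_1\mu^{3/4}|y_0|\,\|\chi\|+c_1\mu^{3/2}y_0^2 ,$$

so that

$$R_\mu(y_0,\chi)\ge\|\chi\|_{H^1}^2+y_0^2\qquad(\mu\text{ large}).\tag{12}$$

The lowest eigenvalue therefore vanishes at some $\mu_L\ge\mu_*$. Its eigenvector, together with the maximizing $y$, is a nonzero critical point of $\mathcal F$.

### 3.2 The whole wormhole

We claim that $\mu_L$ is bounded as $L\to\infty$.

Consider first $\mathcal F$ on the fixed interval $[-2d,2d]$. Its restriction to $\{y(0)=0,\ \chi=0\}$ is at most $-E$. The Schur complement of this block is $R_\mu$, which satisfies (12), and all blocks have norm $O(\mu)$. So for large $\mu$ this form has an inverse of norm $O(\mu^2)$.

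Now let $\Psi$ be the solution on $[-L,L]$. For $|x|\ge d/2$ the matrix $U$ is bounded uniformly in $L$. For large $s$ the Euclidean norm thus satisfies $(|\Psi|^2)''\ge s^2|\Psi|^2$ there. Since $\Psi(\pm L)=0$, the maximum principle and (6) give

$$|\Psi|+|\Psi'|\le Ce^{-cs}\max|\Psi(\pm d/2)|\qquad(d\le|x|\le2d).$$

Multiply $\Psi$ by a cutoff that equals $1$ on $[-d,d]$ and is supported in $(-2d,2d)$. The result solves the problem on $[-2d,2d]$ up to an error $O(e^{-cs})$ relative to its own norm. For large $s$ the bound $O(\mu^2)$ forces it to vanish. This proves the claim.

Normalize the data $(y,j,\chi,\chi')$ at $x=0$ to unit length, and pass to a subsequence along which these data and $\mu_L$ converge. The solutions converge locally to a nonzero regular solution of the unmodified equation, with $s^2=\kappa^2\ge P_0+\mu_*$.

It remains to check the ends. The matrix $U_++s^2$ has no eigenvalue in $(-\infty,0]$. Expansion in sines shows that $-\partial_x^2+U_++s^2$, with Dirichlet conditions, has an inverse bounded in $L^2$ independently of the length of the interval. For large $x_*$ the difference $U-U_+$ is a small perturbation on $[x_*,L]$. Hence

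$$\|\Psi\|_{L^2(x_*,L)}\le C|\Psi(x_*)|$$

uniformly in large $L$. This bound passes to the limit, and the other end is treated in the same way. ∎

## 4 Structure of a wormhole with a crossing layer

From now on $n=2$. We construct a wormhole with a purely phantom core, a thin crossing layer, and a vacuum exterior in which $\Phi'$ is null. One function in the potential is left free for Section 5.

### 4.1 The metric

We use the inverse method of Ref. [15]. Let $du=A\,dx$, with $u=0$ at $x=0$. Given $r(u)$, the first equation in (3) is solved by

$$B\equiv\frac A{r^2}=1-\int_0^u\frac{2v\,dv}{r(v)^4},\qquad\text{and then}\qquad P=B+\frac{u^2}{r^4}.$$

For $u\le1/8$ take the Ellis metric, $r=\sqrt{1+u^2}$, for which $A=1$ and $x=u$. We have $B\to0$ at the other end when

$$I\equiv\int_0^\infty 2u\,r^{-4}du=1 .$$

Let $u_0=1/4$. Continue the Ellis profile by $\bar r_{uu}=(1+u^2)^{-3/2}+\tau h(u)$, where $h$ is smooth, zero for $u\le1/8$, and positive afterwards. Let $r^0$ equal $\bar r$ up to $u_0$ and continue along its tangent line.

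For $\tau=0$ the profile $r^0$ has $I>1$. If its final slope is at least $1$, then $I\le\frac1{16}+\frac16+\frac13<1$. So we can fix $\tau>0$ with $I=1$, and the final slope is less than $1$. On $(0,u_0]$ we then have

$$r\ge1,\qquad 0<r_u<1,\qquad B\ge\tfrac{15}{16},\qquad r_{uu}>0.9 .\tag{13}$$

Next we smooth the junction at $u_0$. For $u\geq u_0$ put

$$r_{uu}=\bar r_{uu}\,\vartheta_0\Big(\frac{u-u_0}\varepsilon\Big)-\tau'\vartheta_1\Big(\frac{u-u_0}\varepsilon\Big).$$

The cutoff $\vartheta_0\ge0$ equals $1$ up to $1/4$ and vanishes beyond $1/2$. The bump $\vartheta_1\ge0$ is supported in $(1/2,1)$ and has unit integral. Then

$$r-r^0=\varepsilon(\tau_0-\tau')(u-u_0)+O\big(\varepsilon^2(1+u)\big),\qquad \tau_0=\bar r_{uu}(u_0)\int_0^1\vartheta_0>0 .$$

For small $\varepsilon$ we can therefore restore $I=1$ with some $\tau'\in(\tau_0/2,2\tau_0)$. The divide is crossed on the support of the bump.

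Beyond $u_1=u_0+\varepsilon$ we have $r=\sigma u+3M$ with $\sigma,M>0$, and $A=\sigma^{-2}(1-2M/r)$. This is the Schwarzschild metric. There is a single throat, so $P\le P_0=1$. Let $x_0,x_1$ correspond to $u_0,u_1$.

### 4.2 The fields

Use the null coordinates $X=(\phi+\psi)/\sqrt2$ and $Y=(\phi-\psi)/\sqrt2$, so that $\langle d\Phi,d\Phi\rangle=2\,dX\,dY$. Write $\Psi_0=(f,-\theta f)$, that is,

$$X'=e^{-\gamma}\beta'f,\qquad Y'=-\theta X' .$$

The first equation in (2) holds if

$$\theta f^2=Arr_{uu}/r_u^2.\tag{14}$$

We choose $f$ and $\theta$ as follows.

*Core.* For $x\le x_0$, and slightly beyond, take $\theta=1$, so that $\phi$ is constant. Let $f$ have the sign of $x$. In the Ellis region $f=1/x$.

*Exterior.* For $x\ge x_1$ we have $\theta=0$. Let $f$ be the decaying solution of $f''=Pf$, normalized by $f(x_1)=f(x_0)$. Since $P/A^2\sim2/u^2$, the Frobenius method gives $f$ as a convergent series in $1/u$ starting at $1/u$. Since $0<P\le1$, we have $f>0$ and $0<-f'/f\le1$.

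*Layer.* Let $K>0$ be a constant, to be fixed in Section 5.2. We choose $f>0$ on $[x_0,x_1]$ so that, as $\varepsilon\to0$,

$$\int\frac{\theta}{f^2}\,dx=-K,\qquad\int\frac{|\theta|}{f^2}\,dx=O(1),\qquad\int\big(f^2+f^{-2}+|\theta|f^2\big)dx\to0.\tag{15}$$

To do so, start from a smooth interpolation bounded above and below uniformly in $\varepsilon$. The product $\theta f^2$ is fixed by (14) and is bounded, so the first integral is $O(\varepsilon)$. Now lower $f$ on a subinterval where $r_{uu}\le-\text{const}$ until that integral equals $-K$. On this subinterval $\int f^{-4}=O(1)$, and hence $\int f^{-2}=O(\sqrt\varepsilon)$. This gives (15).

### 4.3 The potential

Since $X'>0$ everywhere, the trajectory is a graph $Y=Y_0(X)$. Take

$$V=V_0(X)+V_1(X)\,[Y-Y_0(X)]+\tfrac12V_2(X)\,[Y-Y_0(X)]^2.\tag{16}$$

Define $V_0$ by (1), and put $V_1=\Box X$ on the background. The Einstein equations and the equation for $X$ then hold. The equation for $Y$ follows from energy-momentum conservation, because $X'\ne0$.

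The function $V_2$ is free. In the coordinates $(X,Y)$,

$$U=\begin{pmatrix}U_d&b\\c&U_d\end{pmatrix},\qquad b=AV_2+\frac1{r^2}\Big(\frac{r^2X'^2}{\beta'}\Big)' ,$$

and (7) determines $U_d$ and $c$ from $b$. In particular, where $b=0$,

$$U_d=f''/f-P,\qquad cf^2=-(f^2\theta')'.\tag{17}$$

In the core, $U$ has the eigenvectors $e_1=(1,-1)$ and $e_2=(1,1)$. The eigenvalues are

$$U_1=f''/f-P,\qquad U_2=r''/r+AV_{\phi\phi},$$

and $b=\frac12(U_2-U_1)$. Choosing a smooth $V_2$ there amounts to choosing a smooth $U_2$. We prescribe $V_2$ in the three regions as follows.

- In the core, $U_2=v_0''/v_0$. The smooth function $v_0>0$ equals $1$ for $x\le-1$, and near $x_0$ it solves $v_0''=U_1v_0$ with $(v_0/f)'(x_0)>0$. This choice does not depend on $\varepsilon$ or $K$.
- In the layer, $b=0$.
- In the exterior, $b$ is any real function in $C_c^\infty(x_1,\infty)$. There $U_d=c=0$.

The range of $X$ is bounded. Near each end, $X$ is an analytic function of $1/u$ with nonzero derivative, $Y_0$ is a linear function of $X$, $V_0=0$, and $V_1,V_2$ are analytic in $1/u$. So (16) extends to a smooth function on $\mathbb R^2$. Its Hessian vanishes at both vacua, and we have a wormhole in the sense of Section 2.1.

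## 5 Model 2: A stabilizing potential

**Theorem 2.** *For suitable $K$ and arbitrarily small $\varepsilon$, the functions $U_2$ and $b$ can be chosen so that the wormhole of Section 4 has the following properties.*

1. *Every smooth radial mode with $\operatorname{Re}s>0$ and with $\Psi$ bounded at both ends is pure gauge.*
2. *There is no purely outgoing radial mode of nonzero real frequency.*

Because $\Phi'$ is null in the exterior, the mode condition turns out to be affine in $b$. This lets us use $b$ as a feedback control.

### 5.1 The mode condition

The regular solutions that decay, or are outgoing, at the Ellis end are spanned by two solutions $\Psi_1,\Psi_2$. In the core $\Psi_i=v_ie_i$, where $v_i''=(U_i+s^2)v_i$ and $v_i\sim e^{sx}$ as $x\to-\infty$. They are holomorphic for $\operatorname{Re}s>0$ and continuous for $\operatorname{Re}s\ge0$.

In the Ellis region $U_1=(2+3x^2)/(x^2r^4)$. The Darboux transformation of Ref. [5] gives

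$$v_1=\frac1s\Big(g'-\frac{g}{xr^2}\Big),\qquad g''=\Big(s^2-\frac3{r^4}\Big)g,\qquad g\sim e^{sx}\ \ (x\to-\infty).$$

This is the regular continuation through the throat, since $xv_1$ is smooth with zero derivative at $0$. The potential for $g$ is nonsingular. The usual Volterra estimates therefore give, for fixed $\varepsilon$ and fixed $x\in[1/8,x_1]$,

$$\Psi_i=e^{sx}\big(e_i+O(|s|^{-1})\big),\qquad\Psi_i'=se^{sx}\big(e_i+O(|s|^{-1})\big),\tag{18}$$

uniformly in $\operatorname{Re}s\ge0$.

For $x\ge x_0$ write $\Psi=(F,G)=(fy,\,2fz-\theta fy)$, and let $q=s^2-P$. By (17), equation (6) in the layer is equivalent to

$$y'=\frac p{f^2},\qquad p'=qf^2y,\qquad z'=\frac{\pi+\theta p}{f^2},\qquad\pi'=qf^2(z-\theta y).\tag{19}$$

Put $y_i=v_i/f$ and $p_i=f^2y_i'$. At $x_0$ the values of $(y,p,z,\pi)$ are

$$(y_1,p_1,0,-p_1)\ \text{ for }\Psi_1,\qquad (y_2,p_2,y_2,0)\ \text{ for }\Psi_2.\tag{20}$$

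In the exterior, $G''=s^2G$ and $F''=s^2F+bG$. So $\Psi$ decays or is outgoing exactly when, at $x_1$,

$$G'+sG=0,\qquad F'+sF+\hat b(s)\,G=0,\qquad\hat b(s)=\int_{x_1}^\infty b\,e^{-2s(x-x_1)}dx .$$

Let $m=f^2(s+f'/f)$ at $x_1$. Then $F'+sF=(p+my)/f$ and $G'+sG=2(\pi+mz)/f$. Modes are therefore the zeros of

$$\Delta=\Delta_0+2f(x_1)^2\,\hat b\,\Delta_1,\qquad\Delta_0=\det(p+my,\ \pi+mz),\qquad\Delta_1=\det(z,\pi).\tag{21}$$

Here $\det(g,h)=g[\Psi_1]h[\Psi_2]-g[\Psi_2]h[\Psi_1]$, evaluated at $x_1$. Neither $\Delta_0$ nor $\Delta_1$ depends on the exterior $b$. By (18),

$$\frac{e^{-2sx_1}\Delta_0}{(1+s)^2}\to4f(x_1)^2,\qquad\frac{e^{-2sx_1}\Delta_1}{(1+s)^2}\to0\qquad(|s|\to\infty).\tag{22}$$

### 5.2 Real values of $s$

We show that $K$ and $\varepsilon$ can be chosen so that

$$\Delta_0>0\ \text{ at every zero of }\Delta_1\text{ in }[0,\infty).\tag{23}$$

*The phantom channel.* We claim that if $p_1(x_0)=0$ for some $s\ge0$, then $s>1$ and $y_1(x_0)<0$.

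Define $\eta=1/(xr^2)$ for $x<0$, and $\eta=r/r_u-3u$ for $0<x\le x_0$. Put $Q=-\eta'-Pf^2-\eta^2/f^2$. For $x<0$, direct substitution gives $Q=0$. For $x>0$, we have $\eta'=-f^2-2A$ and $0<\eta<r/r_u$, so (13) gives

$$Q\ge2A-\frac{r}{Ar_{uu}}>\frac{15}8-1.2>0 .$$

Let $0\le s\le1$, and put $Z=p_1-(1-s^2)\eta y_1$. Using $p_1'=qf^2y_1$, we find

$$(y_1Z)'=\frac{Z^2}{f^2}+\Big[(1-s^2)Q+s^2(1-s^2)\frac{\eta^2}{f^2}+s^2(1-P)f^2\Big]y_1^2 .$$

This is nonnegative, and the bracket is positive for $x>0$. On both sides of the throat $\eta=1/x+O(x)$, so $Z=j/2+O(x)$ is continuous there. Also $y_1Z\to0$ at $-\infty$: the decay is exponential for $s>0$, while for $s=0$ we have $y_1=-r$ and $Z=0$ on $x<0$. Hence $y_1Z>0$ at $x_0$, and so $y_1p_1>0$ there.

Now let $s>1$ and $p_1(x_0)=0$. Since $U_1>0$ for $x<0$, the function $v_1$ is positive and increasing there. It does not tend to zero at the throat, so $y_1(0)<0$. On $(0,x_0]$ we have $(y_1p_1)'=p_1^2/f^2+qf^2y_1^2>0$, so $y_1p_1<0$ on $(0,x_0)$. Thus $y_1$ has no zero in $(0,x_0)$, and it cannot vanish together with $p_1$ at $x_0$. This proves the claim.

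*The ordinary channel.* For $s\ge0$, Sturm comparison with $v_0$ gives $v_2>0$ and $v_2'/v_2\ge v_0'/v_0$. So at $x_0$ we have $y_2>0$, and $p_2/y_2$ is bounded below by a positive constant. Fix $K$ so large that

$$y_2-Kp_2<0\quad\text{at }x_0,\text{ for all }s\ge0.\tag{24}$$

*Bounded $s$.* By (15), the transfer map of (19) across the layer converges, locally uniformly in $s$, to

$$(y,p,z,\pi)\mapsto(y,\,p,\,z-Kp,\,\pi).$$

Along a sequence $\varepsilon\to0$ we also have $m\to f(x_0)^2(s-h_*)$ for some $h_*\in[0,1]$. With all quantities taken at $x_0$, the limits of the determinants are

$$\Delta_1=p_1(y_2-Kp_2),\qquad\Delta_0=m(p_1+my_1)(y_2-Kp_2)+(1+Km)\,p_1(p_2+my_2).$$

If the first vanishes, then $p_1=0$ by (24). Hence $s>1$, $m>0$ and $y_1<0$, and

$$\Delta_0=m^2y_1(y_2-Kp_2)>0 .$$

By compactness, (23) holds on any fixed interval $[0,S]$ for small $\varepsilon$ in the sequence.

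*Large $s$.* We need an estimate uniform in $\varepsilon$. For $s>1$, let $(y_R,p_R)$ solve the first two equations of (19), with $y_R\propto e^{-sx}/f$ in the exterior and $y_R(x_0)=1$. Put $m_R=-p_R(x_0)$. Since $q>0$, we have $0<y_R\le1$ and $0<-p_R\le m_R$.

For any solution of (19), $py_R-yp_R$ is constant, and

$$(\pi y_R-zp_R)'=-\theta\,(pp_R/f^2+qf^2yy_R).$$

Apply this to the combination $(p_1+m_Ry_1)\Psi_2-(p_2+m_Ry_2)\Psi_1$, whose coefficients are taken at $x_0$. For it, $y=(p_1y_2-p_2y_1)\,y_R$. With $m_i=p_i/y_i$ at $x_0$, we obtain from (20)

$$y_R(x_1)^2\Delta_0=y_1y_2\big[m_1m_2+2m_1m_R+m_R^2-(m_1-m_2)J\big],$$

$$J=\int_{x_0}^{x_1}\theta\,(p_R^2/f^2+qf^2y_R^2)\,dx .$$

By (15), $|J|\le C(m_R^2+s^2)$ with $C$ independent of $\varepsilon$.

The core does not depend on $\varepsilon$. By (18) and the Riccati equation on $[1/8,x_0]$, we have $v_i>0$ and $v_i'/v_i=s+O(1/s)$ at $x_0$ for large $s$. Thus $m_i\sim f(x_0)^2s$ and $m_1-m_2\to0$. So $\Delta_0>0$ for $s\ge S$, with $S$ independent of $\varepsilon$.

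This proves (23). We now fix $\varepsilon$.

### 5.3 Nonreal values of $s$

Next we arrange that $\Delta_0$ and $\Delta_1$ have no common zero in $\operatorname{Re}s\ge0$. Replace $U_2$ by $U_2+\lambda\vartheta$, where the bump $\vartheta$ is positive exactly on $(-1,-1/2)$. The background is unchanged. Since (22) is uniform for bounded $\lambda$, property (23) persists for small real $\lambda$. So only nonreal $s$ need be considered.

At a common zero, some nontrivial combination of $\Psi_1,\Psi_2$ satisfies

$$G=G'=F'+sF=0\quad\text{at }x_1.\tag{25}$$

Indeed, $\Delta_0=0$ gives a combination $\Psi$ with $F'+sF=G'+sG=0$. If its $G(x_1)$ vanishes, we are done. Otherwise, $\Delta_1=0$ gives a combination $\tilde\Psi$ with $\tilde G=\tilde G'=0$. The Wronskian $\langle\Psi,\tilde\Psi'\rangle-\langle\Psi',\tilde\Psi\rangle$ is constant, and it vanishes at $x_0$ because $e_1\perp e_2$. At $x_1$ it equals $G(\tilde F'+s\tilde F)$. So $\tilde\Psi$ satisfies (25).

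Conditions (25) with $F(x_1)=1$ determine a solution in the layer that is entire in $s$ and independent of $\lambda$. Write it as $v_1^*e_1+v_2^*e_2$. A common zero requires the two scalar Wronskians at $x_0$ to vanish:

$$W(v_1,v_1^*)=W(v_2,v_2^*)=0 .$$

The first Wronskian is independent of $\lambda$. It is holomorphic on $\mathbb C\setminus(-\infty,0]$. To see this, rotate the path in the Volterra equation for $v_1$, which is permitted because $U_1$ is rational and $O(x^{-4})$ in the Ellis region. It is nonzero for large positive $s$, by (18) and the corresponding estimate for $v_1^*$. So only countably many nonreal $s$ can occur. Fix one of them.

Suppose first that $v_2^*=v_2^{*\prime}=0$ at $x_0$. Then $(f^2y')'=qf^2y$ has a nonzero regular solution on the whole line that decays or is outgoing at both ends. This is impossible:

- If $\operatorname{Re}s>0$, multiply by $\bar y$ and integrate. With the Hermitian versions of the forms (10) and the weight $f^2$, this gives $E(y)+(s^2-1)N(y)=0$. Since $E>0$ and $N$ is real, $s^2$ is real, a contradiction.
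- If $s=i\omega$, the flux $\operatorname{Im}(f^2\bar yy')$ is constant. This includes the throat, where the flux equals $\frac12\operatorname{Im}(\bar yj)$. But the outgoing conditions give it opposite signs at the two ends.

So the data of $v_2^*$ are nonzero. The function $\lambda\mapsto W(v_2,v_2^*)$ is entire. At a zero, $v_2$ satisfies fixed separated boundary conditions on $[-1,-1/2]$. Multiplying its equation by $\bar v_2$ and integrating gives

$$\int|v_2'|^2+\lambda\int\vartheta|v_2|^2\le C\sup|v_2|^2\le\tfrac12\int|v_2'|^2+C'\int\vartheta|v_2|^2$$

for real $\lambda$. This is impossible for $\lambda>C'$. So the function is not identically zero, and it has countably many zeros.

Altogether only countably many $\lambda$ are excluded. We fix a small real $\lambda$ outside this set.

### 5.4 The choice of $b$

Let $\mathcal A$ be the algebra of functions that are continuous on $\{\operatorname{Re}s\ge0\}\cup\{\infty\}$, holomorphic inside, and real on the real axis. In the variable $(1-s)/(1+s)$ this is the real disc algebra. We use the following theorem [16], which is a form of the parity interlacing criterion of control theory [17].

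> If $g_0,g_1\in\mathcal A$ have no common zero, and $g_0>0$ at all zeros of $g_1$ in $[0,\infty]$, then $g_0+hg_1$ has no zeros for some $h\in\mathcal A$.

By (22), (23) and Section 5.3, it applies to

$$g_0=\frac{e^{-2sx_1}\Delta_0}{(1+s)^2},\qquad g_1=\frac{e^{-2sx_1}\Delta_1}{(1+s)^3}.$$

The function $h/(1+s)$ lies in $\mathcal A$ and vanishes at infinity. So it is a uniform limit of real polynomials in $1/(1+s)$ without constant term. Each such polynomial is the Laplace transform of a real integrable function. Hence $h/(1+s)$ is a uniform limit of functions $2f(x_1)^2\hat b$ with real $b\in C_c^\infty(x_1,\infty)$.

Since $|g_0+hg_1|$ has a positive minimum and $(1+s)g_1$ is bounded, a close enough approximation gives

$$\Delta(s)\ne0\qquad\text{for all }\operatorname{Re}s\ge0 .$$

Every mode of the kind described in Theorem 2 therefore has $\Psi=0$ and is pure gauge. ∎

*Remark.* The crossing enters through (24). If $\rho+p_r\le0$ throughout the layer, then $K\le0$. The limiting $\Delta_0$ is then negative at the real zeros of $p_1$, where $b$ has no effect, and $\Delta$ must have a real zero. This agrees with Theorem 1.

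## 6 Discussion

We have studied the static wormholes of the quintom field theory, with one phantom field, ordinary fields, and a smooth potential. Two models were considered.

In the first, $\rho+p_r\le0$ everywhere and the field gradient does not vanish. Every such wormhole has a real growing mode, with proper growth rate above $1/r_0$ at the throat. No choice of ordinary fields or of their interactions avoids this. The result covers in particular the separable potentials $V(\phi)+W(\psi)$ of the Lagrangian quoted in Ref. [4].

In the second, $\rho+p_r$ is positive inside an arbitrarily thin layer. The resulting wormhole joins an Ellis end to a Schwarzschild end of positive mass and has no growing radial mode. Its kinetic matrix is constant and nondegenerate, and its perturbation equations are regular across the divide. So the sign condition in Theorem 1 cannot be dropped, and radial mode stability does not require the singular transition surfaces of Ref. [12].

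The stabilizing potential is obtained by an existence argument, and we do not claim that it can be taken separable. Theorem 2 concerns radial modes. Nonspherical perturbations and nonlinear evolution remain open for these wormholes.
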